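# Weak amenability of CAT(0)-cubical groups from the binomial theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Guentner–Higson and Mizuta that a group acting metrically properly on a finite-dimensional CAT(0) cube complex is weakly amenable with Cowling–Haagerup constant one. A regrouping of the binomial expansion of $((1-q)+q)^n$ both factorizes the kernel $z^{d(x,y)}$ and bounds the factors. The resulting bound is optimal. The same identity answers a question of Vergara on radial Schur multipliers.

## 1. Introduction

Let $G$ be a discrete group with left regular representation $\lambda$. For $\varphi\colon G\to\mathbb C$, let $\|\varphi\|_{\rm cb}$ be the completely bounded norm of the map $M_\varphi\colon\lambda_g\mapsto\varphi(g)\lambda_g$ on $C^*_\lambda(G)$.

Throughout, $X$ is a CAT(0) cube complex of dimension at most $N$, where $1\le N<\infty$. We write $d$ for the edge-path metric on its vertices and fix a vertex $o$. When $G$ acts on $X$ by automorphisms, we put $\ell(g)=d(o,go)$.

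**Theorem 1** (Guentner–Higson [GH], Mizuta [M]). *Suppose that $G$ acts on $X$ and that $\{g:\ell(g)\le n\}$ is finite for every $n$. Then there is a sequence of finitely supported functions $\varphi_k$ on $G$ with $\varphi_k\to1$ pointwise and $\|\varphi_k\|_{\rm cb}\le1$. That is, $G$ is weakly amenable with Cowling–Haagerup constant one.*

Neither local finiteness nor cocompactness is assumed.

### Previous proofs

I know of two proofs of Theorem 1. See [Ve2] for a survey of the subject.

* Guentner and Higson construct a holomorphic family of operator-valued cocycles. They prove path independence, compute the matrix entries, and count the nonzero entries using polynomial growth of intervals. This gives uniformly bounded representations, to which they apply a criterion of Valette [Va].
* Mizuta's proof is the shorter one. Extending the tree argument of Bożejko and Picardello [BP], he shows that the Schur multiplier norm of $1_{\{d(x,y)=n\}}$ grows polynomially in $n$. This takes an inclusion–exclusion construction over polytopes in the complex and a polynomial count of those polytopes. He combines it with the positive definiteness of $r^{d(x,y)}$ for $0<r<1$ [NR]. Vergara [Ve1] reworks this construction for median graphs.

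An embedding argument does not reduce the problem to trees, since $X$ need not embed isometrically in any finite product of trees [CH, DP].

### What is new

Section 2 contains the whole proof of Theorem 1. It needs no cocycles, polytopes, growth estimates or separate positive-definiteness argument. Its only geometric inputs are three basic facts about hyperplanes. The main step is the following estimate.

**Theorem 2.** *For every action of $G$ on $X$ and every $z\in\mathbb C$ with $|z|<1$,*
$$\|z^{\ell}\|_{\rm cb}\le\kappa(z)^N,\qquad\text{where }\ \kappa(z)=\frac{|1-z^2|}{1-|z|^2}.$$

Section 3 is not needed for Theorem 1. It shows that the underlying bound on the kernel $z^{d(x,y)}$ is optimal. More generally, it finds the best bound, over all complexes of dimension at most $N$, for every radial Schur multiplier. This answers a question raised in the introduction of [Ve1].

To my knowledge, this proof of Theorem 1 is new, as are Theorems 2 and 3 for general cube complexes. For trees and products of trees the estimates are in [HSS, Ve1]. We do not construct the uniformly bounded representations of [GH], which Theorem 1 does not require.

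### Credit for the ingredients

For a tree, our vectors $\xi_x$ are essentially those of Pytlik and Szwarc [PS], and they also appear in [GH, §1]. Ozawa [O] factorizes $z^{d(x,y)}$ directly on hyperbolic graphs. The final Fejér averaging is classical; compare [Sz, Va].

I claim no novelty for the elementary identity (3) below. For intervals in a cube complex, it is a generating-function form of the mass formula for the weight functions that Brodzki, Campbell, Guentner, Niblo and Wright use to prove property A [BCGNW]. The observation here is that it has an immediate proof, and that applying it at $q=z^2$ and at $q=|z|^2$ gives Theorem 2.

## 2. The proof

We use the following standard facts, due to Sageev [Sa, §4].

* **(S1)** Each hyperplane is connected, and its complement has exactly two components. These are its *half-spaces*, and each has the hyperplane as its boundary.
* **(S2)** The distance $d(x,y)$ is the number of hyperplanes separating $x$ from $y$.
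* **(S3)** Finitely many pairwise intersecting hyperplanes pass through a common cube. In particular, there are at most $N$ of them.

We use the convention $0^0=1$.

### Step 1. Half-spaces

Let $P$ be the set of half-spaces that do not contain $o$, ordered by inclusion. A subset $J\subseteq P$ is an *upper set* if $h\in J$ and $h\subseteq k\in P$ imply $k\in J$. Let $\mathcal U$ be the collection of finite upper sets, including the empty set. **The letter $J$ always denotes a member of $\mathcal U$.** We write $m(J)$ for the number of minimal elements of $J$.

For a vertex $x$, let $I_x=\{h\in P:x\in h\}$. This is an upper set. By (S2) it is finite, and
$$d(x,y)=|I_x\,\triangle\, I_y|. \tag{1}$$

Finite dimensionality enters only through the inequality
$$m(J)\le N\qquad\text{whenever }J\subseteq I_x. \tag{2}$$

To prove it, suppose that $h,k\in I_x$ have disjoint boundary hyperplanes. By (S1), one of the connected sets $h$ and $X\setminus h$ misses $\partial k$, and hence lies on one side of $\partial k$. In the first case $h\subseteq k$, because both contain $x$. In the second case $k\subseteq h$, because neither contains $o$. Distinct minimal elements of $J$ are not nested, so their hyperplanes intersect. Now (S3) gives (2).

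### Step 2. The binomial identity

**Lemma.** *For every $I\in\mathcal U$ and $q\in\mathbb C$,*
$$\sum_{J\subseteq I}(1-q)^{m(J)}\,q^{|I\setminus J|}=1. \tag{3}$$

*Proof.* By the binomial theorem,
$$1=\sum_{S}(1-q)^{|S|}q^{|I\setminus S|},$$
where $S$ runs over all subsets of $I$. Group the subsets $S$ according to the upper set $J\subseteq I$ that they generate. A subset $S$ generates $J$ exactly when $S\subseteq J$ and $S$ contains every minimal element of $J$. The other elements of $J$ may be included or omitted freely. So these subsets contribute
$$(1-q)^{m(J)}\,q^{|I\setminus J|}\,\bigl((1-q)+q\bigr)^{|J|-m(J)},$$
and the last factor equals $1$. ∎

### Step 3. Proof of Theorem 2

Fix $z$ with $|z|<1$ and choose $w\in\mathbb C$ with $w^2=1-z^2$. For each vertex $x$, define
$$\xi_x=\sum_{J\subseteq I_x}w^{m(J)}z^{|I_x\setminus J|}\,\delta_J\ \in\ \ell^2(\mathcal U).$$

Given vertices $x$ and $y$, put $I=I_x\cap I_y\in\mathcal U$. For $J\subseteq I$, equation (1) gives
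$$|I_x\setminus J|+|I_y\setminus J|=d(x,y)+2|I\setminus J|.$$
Hence the Lemma with $q=z^2$ gives
$$\langle\xi_x,\overline{\xi_y}\rangle=\sum_J\xi_x(J)\xi_y(J)
=z^{d(x,y)}\sum_{J\subseteq I}(1-z^2)^{m(J)}z^{2|I\setminus J|}=z^{d(x,y)}. \tag{4}$$
Since $\kappa(z)\ge1$, inequality (2) and the Lemma with $q=|z|^2$ give
$$\|\xi_x\|^2=\sum_{J\subseteq I_x}\kappa(z)^{m(J)}\,(1-|z|^2)^{m(J)}\,|z|^{2|I_x\setminus J|}\le\kappa(z)^N. \tag{5}$$

Such a factorization bounds the completely bounded norm in the usual way [BF], which we recall. Define $V,W\colon\ell^2(G)\to\ell^2(G)\otimes\ell^2(\mathcal U)$ by
$$V\delta_t=\delta_t\otimes\xi_{t^{-1}o},\qquad W\delta_t=\delta_t\otimes\overline{\xi_{t^{-1}o}}.$$
Since $d(t^{-1}o,(gt)^{-1}o)=\ell(g)$, equation (4) gives $W^*(\lambda_g\otimes1)V=z^{\ell(g)}\lambda_g$. Thus $M_{z^\ell}(a)=W^*(a\otimes1)V$. By (5),
$$\|z^\ell\|_{\rm cb}\le\|V\|\,\|W\|\le\kappa(z)^N.\qquad∎$$

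### Step 4. Proof of Theorem 1

Let $F_n(\theta)=\sum_{|j|<n}(1-|j|/n)e^{ij\theta}\ge0$ be the Fejér kernel. For $0<r<1$, put
$$\psi_{r,n}(g)=\int_{-\pi}^{\pi}F_n(\theta)\,(re^{i\theta})^{\ell(g)}\,\frac{d\theta}{2\pi}
=r^{\ell(g)}\max\Bigl\{0,\,1-\frac{\ell(g)}n\Bigr\}.$$
This function is finitely supported, by the hypothesis on $\ell$.

The function $\theta\mapsto\kappa(re^{i\theta})^N$ is continuous and periodic. Theorem 2, the triangle inequality and Fejér's theorem therefore give
$$\|\psi_{r,n}\|_{\rm cb}\le\int_{-\pi}^{\pi}F_n(\theta)\,\kappa(re^{i\theta})^N\,\frac{d\theta}{2\pi}
\ \xrightarrow[n\to\infty]{}\ \kappa(r)^N=1.$$
(It suffices to test the inequality on matrices over $\mathbb C[G]$. For each such matrix, the integral takes place in a finite-dimensional space.)

For $k\ge2$, put $r_k=1-1/k$ and choose $n_k\ge k$ with $\|\psi_{r_k,n_k}\|_{\rm cb}\le1+1/k$. The functions
$$\varphi_k=\frac{\psi_{r_k,n_k}}{1+1/k}$$
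are finitely supported, converge pointwise to $1$, and satisfy $\|\varphi_k\|_{\rm cb}\le1$. ∎

## 3. Supplement: the optimal bound for radial multipliers

For a kernel $K$ on the vertices of $X$, let $\|K\|_{\rm S}$ be its Schur multiplier norm. By Grothendieck's characterization (see [Ve1, Theorem 1.1]), this is the infimum of $\sup_x\|p_x\|\cdot\sup_y\|p'_y\|$ over all Hilbert space factorizations $K(x,y)=\langle p_x,p'_y\rangle$.

Let $f$ be a bounded complex function on $\mathbb N=\{0,1,2,\dots\}$. Put
$$\Delta f(n)=f(n)-f(n+2),\qquad b_i=\binom{N+i-1}{N-1},\qquad
H_f=\Bigl(\sqrt{b_ib_j}\;\Delta^Nf(i+j)\Bigr)_{i,j\ge0}.$$

Vergara [Ve1, Theorem A] proves the following for a product of $N$ regular trees of degree $D\ge3$. The kernel $f\circ d$ is a Schur multiplier if and only if $H_f$ is of trace class. In that case there are constants $c_\pm$ with $f(n)-c_+-(-1)^nc_-\to0$, and
$$(1-2/D)^N\|H_f\|_1+|c_+|+|c_-|\ \le\ \|f\circ d\|_{\rm S}\ \le\ \|H_f\|_1+|c_+|+|c_-|. \tag{6}$$

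He leaves open whether this condition suffices on every $N$-dimensional CAT(0) cube complex, and proves that a stronger condition does [Ve1, Theorem C]. The Lemma shows that the original condition suffices, with the same constant.

**Theorem 3.** *If $f$ is bounded and $H_f$ is of trace class, then on every CAT(0) cube complex of dimension at most $N$,*
$$\|f\circ d\|_{\rm S}\le\|H_f\|_1+|c_+|+|c_-|.$$
*The right side is the supremum of the left side over all such complexes.*

*Proof.* The second assertion follows from the first by letting $D\to\infty$ in (6). For the first, we combine the Lemma with the Hankel factorization method of [HSS, Ve1].

The kernels $1$ and $(-1)^{d(x,y)}=(-1)^{|I_x|}(-1)^{|I_y|}$ have Schur norm one. Subtracting $c_++(-1)^nc_-$ from $f(n)$ does not change $H_f$. We may therefore assume that $f(n)\to0$, and we must show that $\|f\circ d\|_{\rm S}\le\|H_f\|_1$.

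Using (2), define
$$\Omega_x=\{(J,\alpha):J\subseteq I_x,\ \alpha\in\mathbb N^{N-m(J)}\},\qquad i_x(J,\alpha)=|I_x\setminus J|+|\alpha|.$$
Here $|\alpha|$ is the sum of the coordinates of $\alpha$, and $\mathbb N^0$ is a single point with $|\alpha|=0$. For $0<q<1$, the Lemma gives
$$\sum_{\omega\in\Omega_x}q^{i_x(\omega)}=\sum_{J\subseteq I_x}q^{|I_x\setminus J|}(1-q)^{m(J)-N}=(1-q)^{-N}=\sum_{i\ge0}b_iq^i.$$
So $i_x$ takes each value $i$ exactly $b_i$ times.

Write $H_f$ as a product of two Hilbert–Schmidt operators by polar decomposition. This gives vectors $u_i,v_j\in\ell^2(\mathbb N)$ with
$$\langle u_i,v_j\rangle=\Delta^Nf(i+j),\qquad\sum_ib_i\|u_i\|^2=\sum_jb_j\|v_j\|^2=\|H_f\|_1.$$
In $\ell^2(\bigcup_x\Omega_x)\otimes\ell^2(\mathbb N)$, set
$$p_x=\sum_{\omega\in\Omega_x}\delta_\omega\otimes u_{i_x(\omega)},\qquad
p'_y=\sum_{\omega\in\Omega_y}\delta_\omega\otimes v_{i_y(\omega)}.$$
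By the count above, $\|p_x\|^2=\|p'_y\|^2=\|H_f\|_1$.

Fix $x$ and $y$, and put $I=I_x\cap I_y$ and $n_J=|I_x\setminus J|+|I_y\setminus J|$. Then
$$\langle p_x,p'_y\rangle=\sum_{J\subseteq I}\ \sum_{\alpha\in\mathbb N^{N-m(J)}}\Delta^Nf(n_J+2|\alpha|)
=\sum_{J\subseteq I}\Delta^{m(J)}f(n_J). \tag{7}$$
The double series converges absolutely by Cauchy–Schwarz. The second equality follows by summing one coordinate of $\alpha$ at a time, using
$$\sum_{a\ge0}\Delta^{s+1}f(n+2a)=\Delta^sf(n)\qquad(s,n\ge0).$$
This series telescopes, and its remainder vanishes because $f(n)\to0$.

Finally, (4) is the polynomial identity
$$\sum_{J\subseteq I}(1-z^2)^{m(J)}z^{n_J}=z^{d(x,y)}.$$
Apply to it the linear functional on $\mathbb C[z]$ that sends $z^n$ to $f(n)$. This functional sends $(1-z^2)^sz^n$ to $\Delta^sf(n)$, so the right side of (7) equals $f(d(x,y))$. Hence $\|f\circ d\|_{\rm S}\le\|H_f\|_1$. ∎

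For $f(n)=z^n$ with $|z|<1$, we have $c_\pm=0$, and $H_f$ has rank one with
$$\|H_f\|_1=|1-z^2|^N\sum_ib_i|z|^{2i}=\kappa(z)^N.$$
So the bound $\|z^d\|_{\rm S}\le\kappa(z)^N$ given by (4) and (5) is the best possible one depending only on $z$ and $N$.
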